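# Critical droplets and sharp transition times for the Potts model with external fields in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-temperature Metropolis dynamics of the ferromagnetic $q$-state Potts model on a finite $d$-dimensional torus, for all $d\ge2$ and $q\ge 2$. Each spin value has its own external field, and one field is strictly the largest. We find the metastable states and the energy barrier. From a constant configuration, the process reaches the stable state without visiting any other constant configuration, after an asymptotically exponential time whose scale we determine up to a factor $1+o(1)$. The spectral gap and the mixing time are obtained with the same precision. Outside a discrete set of field strengths we classify the critical droplets and give a closed formula for the prefactor. For $d\ge4$ the classification and the formula are new even for the Ising model.

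## 1 Introduction

A system near a first-order phase transition can stay for a long time in a phase that is not the equilibrium one, and then leave it abruptly by forming a droplet. Three questions are usually asked about this behavior: how long the transition takes, which critical configurations it crosses, and which trajectories it typically follows.

Bet, Gallo and Nardi [7] addressed these questions for the Potts model on a two-dimensional torus, with a field $h\in(0,1)$, $2/h\notin\mathbb N$, acting on a single spin value. They proved that the other $q-1$ constant configurations are the metastable states, and they computed the barrier. They obtained the transition time and the mixing time on the logarithmic scale, and the spectral gap up to constant factors. They also described the gates and the typical trajectories.

We improve their theorems on the barrier, the transition time and the gate to the stable state in four ways.

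- The dimension is arbitrary.
- The fields on the disfavored spin values need not be equal.
- The transition time, spectral gap and mixing time are determined up to a factor $1+o(1)$.
- No arithmetic condition on the field is needed, except for the description of the gate and the closed form of the prefactor.

The proof has two main new ingredients. The first is a uniqueness theorem for the edge-isoperimetric problem in $\mathbb Z^d$ at the volume just below the critical one (Proposition 6.3). Together with an analysis of dead ends, it yields the critical droplets. The second is a local argument showing that a typical trajectory never falls into a deep well involving a third spin value (Theorem 4.4). It makes a classification of the local minima unnecessary.

The Potts model has also been treated with zero field [16, 13], with a negative field on one spin value [6], and with unequal couplings [5]. The closest work is that of Ahn [2]. For $d=2$, $q=3$ and three distinct fields satisfying an irrationality condition, he proves an Eyring–Kramers law and shows that the intermediate phase is avoided. He remarks that his case analysis becomes unwieldy for $q\ge4$.

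**State of the art.** We combine the pathwise approach [11, 15, 17] with the potential-theoretic one [10, 9]. For the Ising model, the critical droplets were found in [19] for $d=2$ and in [3, 4] for $d=3$. Neves [18] computed the barrier in all dimensions. Bovier and Manzo [10] treated the prefactor for $d=2,3$. In higher dimension they showed that it is a constant, but could not compute it. Cerf and Manzo [12, Section 1.1] point out that for $d\ge4$ the saddles constructed by Neves are not known to be the only ones. Theorem 4.3 with $q=2$ settles this in the sense of minimal gates, and computes the constant.

Several tools are borrowed. The projection onto two spin values is used in [5, 2]. Lemma 5.4 adapts an Ising argument from [10], which is credited there to a communication of Olivieri. The description of typical paths through communication heights comes from [17], and variational formulas such as (5.7) from [10, 9].

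**Outline.** Sections 2 and 3 contain the model and the notation, and Section 4 the results. Section 5 analyzes the energy landscape, the typical paths and the transition time. Section 6 identifies the gate and computes the prefactor.

## 2 Model description

Let $d,q\ge2$, $\Lambda=\mathbb Z_{L_1}\times\dots\times\mathbb Z_{L_d}$, $L=\min_iL_i$ and $\mathcal X=\{1,\dots,q\}^\Lambda$. Given fields $h_1>h_2\ge\dots\ge h_q$, the Hamiltonian is
$$H(\sigma)=-\sum_{\{v,w\}:\,v\sim w}\mathbf 1_{\{\sigma(v)=\sigma(w)\}}-\sum_{v\in\Lambda}h_{\sigma(v)}.$$
The configuration with all spins equal to $c$ is denoted by $\mathbf c$. The unique minimizer of $H$ is $\mathbf 1$. The model of [7] is the case $d=2$, $h_2=\dots=h_q=0$.

Two configurations are *neighbors* if they differ at exactly one site. The Markov chain $(X_t)_{t\in\mathbb N}$ moves from $\sigma$ to a neighbor $\sigma'$ with probability
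$$P_\beta(\sigma,\sigma')=\frac1{q|\Lambda|}\,e^{-\beta[H(\sigma')-H(\sigma)]^+},$$
and otherwise stays at $\sigma$. It is reversible with respect to $\mu_\beta\propto e^{-\beta H}$. If $N_c(v)$ is the number of neighbors of $v$ with spin $c$, changing the spin at $v$ from $a$ to $b$ changes $H$ by
$$N_a(v)-N_b(v)+h_a-h_b.\tag{2.1}$$
All asymptotic statements refer to $\beta\to\infty$ with the other parameters fixed.

## 3 Definitions and notations

### 3.1 Model-independent definitions

- A *path* is a sequence of neighboring configurations. Its *height* is the maximum of $H$ along it. The minimal height of a path from $\sigma$ to $\eta$ is $\Phi(\sigma,\eta)$, and paths attaining it are *optimal*.
- The *stability level* of $\sigma\ne\mathbf 1$ is $V_\sigma=\min\{\Phi(\sigma,\eta):H(\eta)<H(\sigma)\}-H(\sigma)$. The *metastable states* are those that maximize it.
- A *gate* from $\sigma$ to $\eta$ is a set of configurations of energy $\Phi(\sigma,\eta)$ that meets every optimal path. Minimality refers to inclusion.
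- We put $\Psi(\sigma)=\Phi(\sigma,\mathbf 1)$. For neighbors $\sigma,\sigma'$,
$$H(\sigma)\le \Psi(\sigma)\le\max\{H(\sigma),\Psi(\sigma')\}.\tag{3.1}$$
A path is *typical* if $\Psi$ is non-increasing along it. A typical path ending at $\mathbf 1$ is optimal.
- $\tau_\eta$ is the hitting time of $\eta$, and $\rho_\beta$ is one minus the second largest eigenvalue of $P_\beta$. The total variation mixing time is $t^{\rm mix}_\beta(\epsilon)$.

### 3.2 Model-dependent definitions

Throughout, we fix a spin value $m\ne1$, put
$$h=h_1-h_m,$$
and add a constant to $H$ so that $H(\mathbf m)=0$. We assume $0<h<1$.

- For a finite subset $A$ of $\mathbb Z^k$ or of $\Lambda$, $\operatorname{per}(A)$ is the number of edges with exactly one endpoint in $A$, and $E(A)=\operatorname{per}(A)-h|A|$. When a set is regarded as $k$-dimensional, these quantities are computed in its own $k$-dimensional subspace. A box with sides $b_i$ has $E(B)=|B|(\sum_i2/b_i-h)$.
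- We identify $A\subset\Lambda$ with the configuration equal to $1$ on $A$ and to $m$ elsewhere. Such configurations are called *pure*, and $H(A)=E(A)$. Spin values other than $1$ and $m$ are called *third spins*.
- A *layer* of a $k$-dimensional box is the set of outside sites adjacent to one of its faces. It is a $(k-1)$-dimensional box.
- A *quasi-cube* is a box whose sides differ by at most one. Up to congruence, the $k$-dimensional quasi-cubes form an increasing sequence, each obtained from the previous one by adding a largest layer.
- Let $\ell_k=\lfloor2(k-1)/h\rfloor$. For $k\ge2$, let $j_k\in\{1,\dots,k-1\}$ be the smallest $j$ such that
$$\frac{2j}{\ell_k+1}+\frac{2(k-1-j)}{\ell_k}<h.$$
Let $F_k$ be the $(k-1)$-dimensional quasi-cube with $j_k$ sides $\ell_k+1$ and the other sides $\ell_k$. It is the first one with $E<0$. Let $F_k'$ be its predecessor, so that $E(F_k')\ge0$.
- With $[n]=\{1,\dots,n\}$, put
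$$Q_k=F_k\times[\ell_k]\cong F_k'\times[\ell_k+1],\qquad Q_k^+=F_k\times[\ell_k+1].$$
Every layer of $Q_k$ is a copy of $F_k$ or of $F_k'$.
- The critical volumes and energies are
$$n_k=1+\sum_{i=2}^k|Q_i|,\qquad \Gamma_k=2-h+\sum_{i=2}^kE(Q_i),\qquad\Gamma=\Gamma_d.$$
Since $h<1$, we have $\ell_k\ge\ell_{k-1}+2$. By induction on $k\ge 2$,
$$n_{k-1}<|F_k'|,\qquad n_k\le|Q_k^+|\le(\ell_k+1)^k.\tag{3.2}$$
- We call $h$ *resonant* if $E(F_k')=0$ for some $k\in\{2,\dots,d\}$. The resonant values are rational and accumulate only at $0$. For $d=2$, resonance means $2/h\in\mathbb N$.
- A *$1$-droplet* is a single site, called the *tip*. A *$k$-droplet* is the union of a copy of $Q_k$ and a $(k-1)$-droplet contained in one of its layers. A droplet is *critical* if, at every level $k$, the layer used is a copy of $F_k$. We write $\mathcal W$ for the set of critical $d$-droplets in $\Lambda$.

## 4 Main results

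**Assumption.** $0<h=h_1-h_m<1$ and $L\ge3(\ell_d+1)^{d-1}$.

For $d=2$ and $2/h\notin\mathbb N$, the condition on $L$ is that of [7].

### 4.1 Energy landscape

**Theorem 4.1 (Barrier and metastable states).** *We have $\Phi(\mathbf m,\mathbf 1)-H(\mathbf m)=V_{\mathbf m}=\Gamma$. If $h_m=h_2$, the set of metastable states is $\{\mathbf c:h_c=h_2\}$.*

### 4.2 Transition time, spectral gap and mixing time

**Theorem 4.2 (Eyring–Kramers law).** *There is a constant $K\in(0,\infty)$, depending only on $h$ and $\Lambda$ and given by (5.7), such that $T_\beta=qKe^{\beta\Gamma}$ has the following properties.*

*(a) Under $\mathbb P_{\mathbf m}$, $\tau_{\mathbf 1}/T_\beta$ converges in distribution to an exponential variable of mean one.*

*(b) If $h_m=h_2$, then $\mathbb E_{\mathbf m}[\tau_{\mathbf 1}]\sim T_\beta$.*

*(c) If $h_m=h_2$, then $\rho_\beta\sim1/T_\beta$, and $t^{\rm mix}_\beta(\epsilon)\sim T_\beta\log(1/\epsilon)$ for every $\epsilon\in(0,1)$.*

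The condition in (b) cannot be dropped. Ahn [2] gives examples with $h_m<h_2$ in which rare visits to $\mathbf 2$ dominate the mean.

### 4.3 Minimal gates and the prefactor

For $2\le k\le d-1$, let $\delta_k=\ell_{k+1}-\ell_k$, and let $M_k$ be the coefficient of $z^{j_k+1}$ in
$$\big(\delta_k+2+(\delta_k+1)z\big)^{j_{k+1}}\big(\delta_k+1+\delta_kz\big)^{k-j_{k+1}}.$$

**Theorem 4.3 (Critical droplets).** *Suppose that $h$ is not resonant. Then $\mathcal W$ is the unique minimal gate from $\mathbf m$ to $\mathbf 1$. The chain started at $\mathbf m$ visits $\mathcal W$ before $\mathbf 1$ with probability tending to one. Moreover,*
$$\frac1K=\frac{2\ell_2+1}{3}\binom{d}{j_d+1}\prod_{k=2}^d(2j_k+2)\prod_{k=2}^{d-1}M_k.\tag{4.1}$$

For $d=2$ and $\ell^*=\lceil2/h\rceil$, we recover the barrier $4\ell^*-h(\ell^*(\ell^*-1)+1)$ of [7] and the constant $K=3/(4(2\ell^*-1))$ of [9, 2]. The low-dimensional constants printed in the arXiv version of [10] differ from (4.1) and are not used here.

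For $d=4$ and $19/21<h<20/21$, a critical droplet consists of a $7\times7\times6\times6$ box, a $5\times4\times4$ box, a $3\times2$ rectangle and a tip. In this case
$$T_\beta=\frac q{288000}\,e^{\beta(2308-1851h)}.$$

### 4.4 Typical trajectories

**Theorem 4.4 (No intermediate phases).** *With probability tending to one, the chain started at $\mathbf m$ follows a typical path up to time $\tau_{\mathbf 1}$. A typical path from $\mathbf m$ to $\mathbf 1$ visits no constant configuration other than these two, and each of its configurations $\eta\ne\mathbf m$ satisfies $\Psi(\eta)-H(\eta)<\Gamma$.*

**Remark.** At resonant $h$, we obtain $K$ only as the value of a finite variational problem. We do not treat ties for the largest field, and we have not optimized the condition on $L$.

## 5 Energy landscape analysis and asymptotic behavior

### 5.1 Isoperimetric properties

Let $D_n^1$ be an interval of $n$ sites. For $k\ge2$, let $D_n^k$ consist of the largest quasi-cube $G$ with $|G|\le n$, together with a copy of $D^{k-1}_{n-|G|}$ in a largest layer of $G$. These sets can be placed so that $D^k_n\subset D^k_{n+1}$. We use the following known result.

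**Theorem 5.1** ([18, Theorem 3]; see also [1]). *The set $D^k_n$ has minimal perimeter among the subsets of $\mathbb Z^k$ with $n$ elements.*

A *line* is always parallel to a coordinate axis. Let $p(A)$ be the number of lines meeting $A$, and let $p_k(n)$ be the minimum of $p$ over the $n$-element subsets of $\mathbb Z^k$. Then $\operatorname{per}(A)\ge2p(A)$, with equality if and only if each line that meets $A$ does so in an interval.

Place $A$ in $\mathbb N^k$ and push its points towards the origin along all lines of one direction. This compression, standard since [8], does not increase $p$. Repeating it in all directions leads to a set with $\operatorname{per}=2p$. Hence $2p_k(n)=\operatorname{per}(D_n^k)$.

It follows that, for a $k$-dimensional quasi-cube $G$ with largest layer $F$,
$$p_k(|G|+r)=p(G)+p_{k-1}(r),\qquad0\le r\le|F|.\tag{5.1}$$
Two optimal sets can be placed disjointly so that some line meets both. Therefore
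$$p_k(a+b)<p_k(a)+p_k(b),\qquad a,b\ge1.\tag{5.2}$$
Slicing a set into hyperplanes gives the first inequality below, and iterating (5.1) gives the second, in both cases with the help of (5.2):
$$p_k(x)\ge p_{k-1}(x),\qquad p_k(|G|+x)\ge p(G)+p_{k-1}(x),\qquad x\ge0.\tag{5.3}$$
Put $E_k(n)=2p_k(n)-hn$.

**Lemma 5.2.** *For $k\le d$, $\max_nE_k(n)=E_k(n_k)=\Gamma_k$. If $h$ is not resonant, $n_k$ is the only maximizer, and $E_{k-1}(b)>0$ for $2\le k\le d$ and $1\le b\le|F_k'|$.*

*Proof.* The case $k=1$ is clear. Adding a layer $F$ to a box changes $E$ by $E(F)$. So $E$ is non-decreasing along the quasi-cubes up to $Q_k$, strictly increasing if $h$ is not resonant, and strictly decreasing afterwards. By (5.1), $E_k(|G|+r)=E(G)+E_{k-1}(r)$. The claims about the maximum follow by induction, using (3.2).

For the last claim, $D_b^{k-1}$ fits inside $F_k'$. If $f_i$ are the sides of $F_k'$, it meets at least $b/f_i$ lines in direction $i$. Hence $E_{k-1}(b)\ge bE(F_k')/|F_k'|>0$. ∎

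On the torus we define $p$ in the same way. Cutting the torus open shows that $p(A)\ge p_d(|A|)$. Write $\lambda=\ell_d+1\ge3$.

**Lemma 5.3.** *If $A\subset\Lambda$ satisfies $E(A)\le\Gamma$ and $|A|\le n_d+|F_d'|$, then $A$ contains no whole line. Consequently $\operatorname{per}(A)\ge2p(A)$, with equality if and only if each line that meets $A$ does so in an arc. In particular, $E(A)\ge E_d(|A|)$.*

*Proof.* Since $h|F_d'|\le\operatorname{per}(F_d')$, (3.2) gives
$$\operatorname{per}(A)\le2p_d(n_d)+h|F_d'|\le2d\lambda^{d-1}+2(d-1)\lambda^{d-2}\le2(d-1)(2\lambda^{d-1}+\lambda^{d-2}).$$
Suppose that $A$ contains a whole line. Then $A$ meets at least $L$ lines in each of the other $d-1$ directions. Since $|A|\le(\lambda+1)\lambda^{d-1}$, at most $(\lambda+1)/3$ lines of each direction are contained in $A$. So
$$\operatorname{per}(A)\ge2(d-1)\big(3\lambda^{d-1}-(\lambda+1)/3\big).$$
These two bounds are incompatible, because $\lambda^{d-2}(\lambda-1)>(\lambda+1)/3$. ∎

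### 5.2 Metastable states and their stability level

For $\eta\in\mathcal X$, let $A(\eta)=\{v:\eta(v)\ne m\}$. Replacing every third spin by $1$ creates no disagreeing edge and strictly lowers the field term. Hence
$$H(\eta)\ge E(A(\eta)),\quad\text{with equality if and only if $\eta$ is pure.}\tag{5.4}$$
The map $\eta\mapsto A(\eta)$ sends paths to paths, up to repetitions. Thus $\Psi(\eta)\ge\Psi(A(\eta))$, and communication heights between pure configurations are attained by pure paths.

**Lemma 5.4.** *Let $\sigma\ne\mathbf 1$ be such that each of its spins $c\neq1$ satisfies $h_c\le h_m$. Then $\Psi(\sigma)\le H(\sigma)+\Gamma$. The inequality is strict unless $\sigma=\mathbf c$ with $h_c=h_m$.*

*Proof.* Call the latter configurations *exceptional*. Let $n_0\ge2$ be the least $n\ge1$ with $E_d(n)\le0$. A cube of side $2\lambda>2d/h$ has $E<0$, so $D^d_{n_0}$ fits in such a cube. Since $2\lambda<L$, subsets of this cube have the same perimeter in $\Lambda$ as in $\mathbb Z^d$.

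Let $B=\{v:\sigma(v)=1\}$. Place copies $D_1\subset\dots\subset D_{n_0}$ of the sets $D_n^d$ in $\Lambda$ as follows.

- If $B\ne\emptyset$, arrange that $D_1\subset B$ and $D_2\not\subset B$.
- If $B=\emptyset$ and $\sigma$ is not constant, let the two sites of $D_2$ have different spins.
- If $\sigma$ is constant, place them anywhere.

Let $\sigma_n$ be $\sigma$ with all spins in $D_n$ set to $1$. Let $W_n$ count the edges that touch $D_n$ and whose endpoints carry, in $\sigma$, two different spins other than $1$. Using $\operatorname{per}(B\cup D_n)+\operatorname{per}(B\cap D_n)\le\operatorname{per}(B)+\operatorname{per}(D_n)$, we get
$$H(\sigma_n)-H(\sigma)\le E_d(n)-\Big[E(B\cap D_n)+W_n+\sum_{v\in D_n\setminus B}(h_m-h_{\sigma(v)})\Big].$$
Since $|B\cap D_n|<n_0$, the three terms in the bracket are non-negative. If $\sigma$ is not exceptional, one of them is positive for every $1\le n\le n_0$. The path $(\sigma_n)$ then has height below $H(\sigma)+\Gamma$ and ends at a strictly lower energy.

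The endpoint contains a spin $1$, so it is either $\mathbf 1$ or a non-exceptional configuration satisfying the hypothesis. Induction on the energy proves the strict inequality.

If $\sigma$ is exceptional, the path has height at most $H(\sigma)+\Gamma$ and ends at a non-exceptional configuration of energy at most $H(\sigma)$. The remaining claim follows. ∎

*Proof of Theorem 4.1.* A pure path from $\emptyset$ to $\Lambda$ passes through a set of volume $n_d$. By Lemma 5.3, this set has energy at least $\Gamma$. With Lemma 5.4 we get $\Psi(\mathbf m)=\Gamma$, and hence $V_{\mathbf m}\le\Gamma$.

If $H(\eta)<0$, then $E(A(\eta))<0$, so $\Psi(A(\eta))<\Gamma$ by Lemma 5.4. Since $\Psi(\mathbf m)=\Gamma$, this forces $\Phi(\mathbf m,\eta)\ge\Phi(\emptyset,A(\eta))\ge\Gamma$. Thus $V_{\mathbf m}=\Gamma$.

If $h_m=h_2$, Lemma 5.4 applies to every $\sigma\ne\mathbf 1$, and gives $V_\sigma<\Gamma$ for the non-exceptional ones. ∎

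### 5.3 Typical paths

Call a configuration *advancing* if each site with spin $1$ has at least $d$ neighbors with spin $1$, and each site with a third spin has only neighbors with spin $1$. Call it *receding* if it is pure and each site with spin $m$ has at least $d+1$ neighbors with spin $m$.

**Lemma 5.5.** *A single-site change that does not increase $H$ preserves each of these two properties.*

*Proof.* We use (2.1) and $0<h<1$. In an advancing configuration, changing a spin $1$ increases $H$. A spin $m$ can turn into $1$ only if it has at least $d$ neighbors with spin $1$, and into a third spin only if all its neighbors have spin $1$. A third spin is surrounded by spins $1$, so any change at its site preserves the property.

In a receding configuration, the only changes that do not increase $H$ turn into $m$ a spin $1$ having at least $d+1$ neighbors with spin $m$. ∎

**Proposition 5.6.** *Every configuration $\eta$ on a typical path started at $\mathbf m$ is of one of the following types:*

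1. *$\Psi(\eta)=\Psi(A(\eta))>E(A(\eta))$;*
2. *$\Psi(\eta)=H(\eta)$, and $\eta$ is advancing or receding;*
3. *$\Psi(\eta)=H(\eta)$, $\eta$ is pure, and $\eta$ has a pure neighbor $R$ with $E(R)<H(\eta)=\Psi(R)$.*

*Proof.* We first note that an advancing or receding $\eta$ is of type 1 or 2. Turning its third spins into $1$ one at a time lowers the energy, so $\Psi(\eta)\le\max\{H(\eta),\Psi(A(\eta))\}$. If $\Psi(\eta)>H(\eta)$, this makes $\eta$ of type 1.

The configuration $\mathbf m$ is of type 1. Let $\eta$ be of one of the three types, and let $\eta'$ be a neighbor with $\Psi(\eta')\le\Psi(\eta)$. Write $A=A(\eta)$ and $A'=A(\eta')$.

*Case 1: $\eta$ is of type 1.* By (3.1), $\Psi(A')\ge\Psi(A)$. So
$$\Psi(A)\le\Psi(A')\le\Psi(\eta')\le\Psi(\eta)=\Psi(A).$$
If $E(A')<\Psi(A')$, then $\eta'$ is of type 1. Otherwise $E(A')=\Psi(\eta')\ge H(\eta')$. Then $\eta'$ is pure by (5.4), and it is of type 3 with $R=A$.

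*Case 2: $\eta$ is of type 2.* Here $H(\eta')\le\Psi(\eta')\le H(\eta)$, and Lemma 5.5 applies.

*Case 3: $\eta=A$ is of type 3.* Again $H(\eta')\le H(\eta)$, so $A'\ne A$ by (5.4). Since $h$ is not an integer, neighboring sets have different energies. Hence $E(A')<E(A)$. If $\Psi(A')=E(A)$, then $\eta'$ is of type 1. Assume therefore that $\Psi(A')<E(A)$.

Let $N(z)$ be the number of neighbors of $z$ in $A$, and put $A^z=A\triangle\{z\}$. Call $z$ *unstable* if $E(A^z)<E(A)$. This means that either $z\in A$ and $N(z)\le d-1$, or $z\notin A$ and $N(z)\ge d$. An unstable $z$ is *returning* if $\Psi(A^z)=E(A)$, and *escaping* if $\Psi(A^z)<E(A)$. By (3.1) there is no other possibility. Both kinds exist, because of $R$ and $A'$.

Let $v$ be returning and $w$ escaping. The set $A''=A\triangle\{v,w\}$ is a neighbor of both $A^v$ and $A^w$. Hence $E(A'')\ge E(A)$, since otherwise $\Psi(A^v)<E(A)$. On the other hand,
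$$E(A'')-E(A)=[E(A^v)-E(A)]+[E(A^w)-E(A)]+\varepsilon,$$
where $\varepsilon=2$ if $v\sim w$ and exactly one of them is in $A$, and $\varepsilon\le0$ otherwise. Both brackets are negative, so the first alternative holds.

Write $\{v,w\}=\{x,y\}$ with $x\in A$ and $y\notin A$. The right-hand side equals $2(N(x)-N(y)+1)$. It is non-negative only if $N(x)=d-1$ and $N(y)=d$.

This holds for every returning $v$ and every escaping $w$. So all returning sites lie on one side ($A$ or its complement), and all escaping sites lie on the other. Now let $w$ be the site with $A'=A^w$.

- Suppose $w\notin A$. Then $N(w)=d$. Every site of $A$ with fewer than $d$ neighbors in $A$ is returning, so it has exactly $d-1$ and is adjacent to $w$. Thus $A'$ is advancing. Giving $w$ a third spin would increase $H$, so $\eta'=A'$.
- Suppose $w\in A$. Then $\eta'=A'$ and $N(w)=d-1$. Every site outside $A$ with at least $d$ neighbors in $A$ has exactly $d$ and is adjacent to $w$. Thus $\eta'$ is receding.

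In both cases $\eta'$ is of type 1 or 2. ∎

### 5.4 Asymptotic behavior: proof of the main results

Define
$$\mathcal D(f)=\sum_{\{\eta,\eta'\}}e^{-\beta\max\{H(\eta),H(\eta')\}}\big(f(\eta)-f(\eta')\big)^2,$$
where the sum runs over pairs of neighbors. For $\sigma\ne\mathbf 1$, let $\operatorname{cap}(\sigma)=\min\{\mathcal D(f):f(\sigma)=1,\ f(\mathbf 1)=0\}$.

For the chain started at $\sigma$, the number of times $t<\tau_{\mathbf 1}$ with $X_t=\sigma$ is geometric. By the Dirichlet principle [9, Chapter 7], its mean is
$$\gamma(\sigma)=\frac{q|\Lambda|\,e^{-\beta H(\sigma)}}{\operatorname{cap}(\sigma)}.\tag{5.5}$$
Keeping only the edges of one self-avoiding optimal path in $\mathcal D$ gives
$$\gamma(\sigma)\le Ce^{\beta(\Psi(\sigma)-H(\sigma))},\tag{5.6}$$
with $C$ independent of $\beta$. From any other starting point, the mean number of visits to $\sigma$ before $\tau_{\mathbf 1}$ is $\mathbb P(\tau_\sigma<\tau_{\mathbf 1})\gamma(\sigma)$.

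*Proof of Theorem 4.4.* Let $\eta,\eta'$ be neighbors with $\Psi(\eta')>\Psi(\eta)$. By (3.1), $H(\eta')=\Psi(\eta')>\Psi(\eta)$. By (5.6), the mean number of jumps from $\eta$ to $\eta'$ before $\tau_{\mathbf 1}$ is at most $Ce^{-\beta(H(\eta')-\Psi(\eta))}\to0$. This proves the first claim.

Now apply Proposition 5.6. A constant configuration other than $\mathbf 1$ and $\mathbf m$ is of none of the three types. Types 2 and 3 have $\Psi=H$. If $\eta\ne\mathbf m$ is of type 1, then $\Psi(\eta)-H(\eta)\le\Psi(A(\eta))-E(A(\eta))<\Gamma$ by Lemma 5.4. ∎

Let $\mathcal G$ be the graph whose vertices are the sets $A\subset\Lambda$ with $E(A)\le\Gamma$, two sets being joined when they differ at one site. Call a real function $g$ on $\mathcal G$ *admissible* if $g(\emptyset)=1$, $g(\Lambda)=0$, and $g$ is constant on each connected component of $\{E<\Gamma\}$. Put
$$\kappa=\min_{g\text{ admissible}}\ \sum_{\{A,A'\}\text{ edge of }\mathcal G}\big(g(A)-g(A')\big)^2,\qquad K=\frac{|\Lambda|}\kappa.\tag{5.7}$$
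Since $\Phi(\emptyset,\Lambda)=\Gamma$, we have $0<\kappa<\infty$.

**Proposition 5.7.** *We have $e^{\beta\Gamma}\operatorname{cap}(\mathbf m)\to\kappa$. Equivalently, $\gamma(\mathbf m)\sim T_\beta$.*

*Proof.* For the upper bound, take a minimizer $g$ in (5.7), extend it by zero, and set $f(\eta)=g(A(\eta))$. Pairs with $\max\{H(\eta),H(\eta')\}>\Gamma$ contribute $o(e^{-\beta\Gamma})$ to $\mathcal D(f)$.

Any other pair with $f(\eta)\ne f(\eta')$ projects to an edge of $\mathcal G$. One endpoint of this edge, say $A=A(\eta)$, has $E(A)=\Gamma$. By (5.4), $\eta$ is pure. We claim that $\eta'$ is pure too, which gives $\mathcal D(f)=(\kappa+o(1))e^{-\beta\Gamma}$.

If it is not, then $\eta'$ arises by giving a third spin to a site $x\notin A$ without increasing $H$. By (2.1), all neighbors of $x$ lie in $A$. Let $A'\ne A\cup\{x\}$ be a neighbor of $A$ in $\mathcal G$. Then $x$ has at least $2d-1$ neighbors in $A'$, so $E(A'\cup\{x\})<E(A')<\Gamma$. Moreover, $A'\cup\{x\}$ is a neighbor of $A\cup\{x\}$.

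So all neighbors of $A$ in $\mathcal G$ lie in one component of $\{E<\Gamma\}$. Minimality of $g$ then forces $g(A)=g(A\cup\{x\})$, contradicting $f(\eta)\ne f(\eta')$.

For the lower bound, let $f_\beta:\mathcal X\to[0,1]$ attain $\operatorname{cap}(\mathbf m)$, and consider any subsequence along which $f_\beta$ converges. In $e^{\beta\Gamma}\mathcal D$, every edge of $\mathcal G$ has weight at least one, and edges inside $\{E<\Gamma\}$ have diverging weight. By the upper bound, the limit of $f_\beta$ restricted to $\mathcal G$ is admissible. Hence $\liminf e^{\beta\Gamma}\mathcal D(f_\beta)\ge\kappa$. ∎

*Proof of Theorem 4.2.* Let $\mathcal Y=\{\eta\ne\mathbf 1:\Psi(\eta)-H(\eta)<\Gamma\}$. By (5.6), the mean time spent in $\mathcal Y$ before $\tau_{\mathbf 1}$ is $o(T_\beta)$, from any starting point.

(a) By Theorem 4.4, with probability tending to one the chain stays in $\mathcal Y\cup\{\mathbf m\}$ before $\tau_{\mathbf 1}$. The time it spends at $\mathbf m$ is geometric with mean $\gamma(\mathbf m)\sim T_\beta$.

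(b) By Lemma 5.4, the only configurations outside $\mathcal Y\cup\{\mathbf 1\}$ are the metastable states. Each metastable $\mathbf c\ne\mathbf m$ has $\gamma(\mathbf c)=O(T_\beta)$, and is visited with probability $o(1)$ by Theorem 4.4. Hence $\mathbb E_{\mathbf m}[\tau_{\mathbf 1}]=\gamma(\mathbf m)+o(T_\beta)$.

(c) From any $\eta$, the chain hits $\mathbf 1$ or a metastable state in mean time $o(T_\beta)$. With (a), this gives $\max_\eta\mathbb P_\eta(\tau_{\mathbf 1}>sT_\beta)\to e^{-s}$ for every $s>0$. Also $\mu_\beta(\mathbf 1)\to1$, and by stationarity
$$\sup_t\mathbb P_{\mathbf 1}(X_t\ne\mathbf 1)\le\frac{1-\mu_\beta(\mathbf 1)}{\mu_\beta(\mathbf 1)}\to0.$$
Therefore $\Delta(t)=\max_\eta\|P_\beta^t(\eta,\cdot)-\mu_\beta\|_{\rm TV}$ satisfies $\Delta(\lfloor sT_\beta\rfloor)\to e^{-s}$. This gives the mixing time.

The function attaining $\operatorname{cap}(\mathbf m)$ has Dirichlet form $\mu_\beta(\mathbf m)/\gamma(\mathbf m)$ for the chain, and variance at least $\mu_\beta(\mathbf m)\mu_\beta(\mathbf 1)$. So $\limsup\rho_\beta T_\beta\le1$. Conversely, $|1-\rho_\beta|^t\le2\Delta(t)$ (see [14, proof of Theorem 12.5]). Taking $t=\lfloor sT_\beta\rfloor$ yields $\liminf\rho_\beta T_\beta\ge1-(\log2)/s$, and we let $s\to\infty$. ∎

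## 6 Minimal gates and the prefactor

### 6.1 Uniqueness in the isoperimetric problem

Put $u_k=n_k-1$, so that $u_1=0$ and $u_k=|Q_k|+u_{k-1}$.

**Lemma 6.1 (Exchange inequality).** *Let $G$ be a $k$-dimensional quasi-cube, and let $a,b\le|G|$ with $r=a+b-|G|\ge0$. Then*
$$p_k(a)+p_k(b)\ge p(G)+p_k(r).$$
*The inequality is strict if $a,b<|G|$, $r=u_k$, and all sides of $G$ are at least $\ell_k+2$.*

*Proof.* Let $g$ be the smallest side of $G$. Put copies of $D^k_a$ and $D^k_b$ in the two opposite layers of $G\times[g]$ that are copies of $G$. The resulting set has volume $|G\times[g+1]|+r$ and meets $p(G\times[g])+p_k(a)+p_k(b)$ lines. Since $G\times[g+1]$ is a quasi-cube, (5.1) in dimension $k+1$ gives the inequality.

We prove strictness by induction on $k$. For $k=1$ it reads $2>1$. Let $k\ge2$, and write $u=u_{k-1}$ and $\phi=p_{k-1}$.

*Claim.* Let $Y$ be a multiset of volumes of $(k-1)$-dimensional quasi-cubes with sides at least $\ell_{k-1}+2$. Let $X$ be a multiset of positive integers, none larger than any element of $Y$, with $\sum X=\sum Y+u$. Then
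$$\sum_{x\in X}\phi(x)\ge\sum_{y\in Y}\phi(y)+\phi(u),$$
with equality only if $X=Y\cup\{u\}$. Here $u$ is omitted if it is zero.

We use induction on the number of elements of $X$. If $Y$ is empty, apply (5.2). Otherwise let $y=\min Y$. If $y\in X$, cancel it from both multisets. If $y\notin X$, all elements of $X$ are smaller than $y$, and there are at least two of them, say $x$ and $x'$.

- If $x+x'\le y$, merge $x$ and $x'$. This strictly decreases the left-hand side, by (5.2).
- If $x+x'>y$, replace them by $y$ and $z=x+x'-y$. By the first part of the lemma, this does not increase the left-hand side. Then cancel $y$, obtaining $X'$ and $Y'$. All elements of $X'$ are smaller than $y$, so equality for $X',Y'$ requires $Y'=\emptyset$ and $z=u$. In that case the replacement was strict, by the lemma in dimension $k-1$.

This proves the Claim.

Let $G_0,G_1,\dots$ be the $k$-dimensional quasi-cubes, and put $f_s=|G_{s+1}|-|G_s|$. This sequence is non-decreasing. Assume $a\le b$, and write
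$$Q_k=G_{s_0},\quad a=|G_{s_1}|+r_1,\quad b=|G_{s_2}|+r_2,\quad G=G_{s_3},$$
with $0\le r_i<f_{s_i}$. Since $u_k<a\le b<|G|$, we have $s_0\le s_1\le s_2<s_3$.

Let $X$ consist of the non-zero numbers among $f_{s_0},\dots,f_{s_1-1},r_1,r_2$, and let $Y=\{f_{s_2},\dots,f_{s_3-1}\}$. The Claim applies, because $f_{s_0}=|F_k|$ and $\ell_k\ge\ell_{k-1}+2$. By (5.1), its inequality is exactly the inequality of the lemma. It remains to exclude $X=Y\cup\{u\}$.

In that case $\max Y\le\max X\le\min Y$, so all elements of $Y$ equal $f_{s_3-1}$. This is the volume of a face of $G$, hence larger than $|F_k|$. But $X$ contains an element of $(u,|F_k|]$, namely $f_{s_0}$ if $s_1>s_0$, and $r_1$ if $s_1=s_0$. This is a contradiction. ∎

Call $A\subset\mathbb Z^k$ a *minimizer* if $p(A)=p_k(|A|)$. A *slice* of $A$ is a non-empty intersection of $A$ with a coordinate hyperplane, regarded as a $(k-1)$-dimensional set. Let $\pi$ be the projection orthogonal to a family of parallel slices $A_t$. Then
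$$p(A)=|\pi A|+\sum_tp(A_t),\qquad p(A)\ge p(A\setminus A_t)+p(A_t).\tag{6.1}$$
Equality holds in the second relation if and only if $\pi A_t\subset\pi(A\setminus A_t)$.

A *product of type $G$* is a set $I_1\times\dots\times I_k$ such that the cardinalities $|I_i|$ are the sides of $G$, in some order. The $I_i$ need not be intervals.

**Lemma 6.2.** *If $G$ is a quasi-cube, every minimizer $A$ of volume $|G|$ is a product of type $G$.*

*Proof.* We use induction on $k$, the cases $k=1$ and $|G|=1$ being trivial. Write $G=G'\times[g]$, where $g$ is the largest side. The preceding quasi-cube is $G^-=G'\times[g-1]$, and its largest layer is $G'$.

A slice of size $s<|G'|$ would give, by (6.1), (5.1) and (5.2),
$$p(A)\ge p(G^-)+p_{k-1}(|G'|-s)+p_{k-1}(s)>p(G).$$
So all slices have at least $|G'|$ points. Since $|A|>(g-1)^k$, some direction has at least $g$ slices. It therefore has exactly $g$, each of size $|G'|$.

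Comparing (6.1) with $p(G)=|G'|+g\,p(G')$ shows that these slices are minimizers and have the same projection. The induction hypothesis applies to them. ∎

The only *$1$-tower* is the empty set. A *$k$-tower* is the union of a product $I_1\times\dots\times I_k$ of type $Q_k$ and a $(k-1)$-tower contained in
$$\{x:x_i=t,\ x_j\in I_j\text{ for }j\ne i\},$$
for some $i$ and some $t\notin I_i$.

**Proposition 6.3 (Uniqueness).** *Every minimizer $A\subset\mathbb Z^k$ of volume $u_k$ is a $k$-tower.*

*Proof.* For $k=2$ this is Lemma 6.2. Let $k\ge3$, and assume the result in dimension $k-1$. Write $\ell=\ell_k$, $F'=F_k'$, $r=u_{k-1}$, $Q=Q_k\cong F'\times[\ell+1]$ and $Q^-=F'\times[\ell]$. Then $0<r<|F'|$, and
$$p(A)=p(Q)+p_{k-1}(r),\qquad p(Q)=p(Q^-)+p(F').$$
The sides of $F'$ are at least $\ell_{k-1}+2$, so the strict form of Lemma 6.1 applies to $F'$ and $r$.

**Step 1: if $A$ has a slice $S$ of size $s<|F'|$, then $A$ is a tower.** If $s<r$, then (6.1), (5.1) and (5.2) give
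$$p(A)\ge p(Q)+p_{k-1}(r-s)+p_{k-1}(s)>p(Q)+p_{k-1}(r).$$
If $s>r$, then Lemma 6.1 gives
$$p(A)\ge p(Q^-)+p_{k-1}(|F'|+r-s)+p_{k-1}(s)>p(Q)+p_{k-1}(r).$$
Both are impossible, so $s=r$. It follows that $A\setminus S$ and $S$ are minimizers, and that equality holds in (6.1). By Lemma 6.2 and the induction hypothesis, $A$ is a tower.

**Step 2: such a slice exists.** Suppose that all slices have at least $|F'|$ points. Since $\ell^k<|A|<(\ell+2)|F'|$, some direction has exactly $\ell+1$ slices $A_1,\dots,A_{\ell+1}$. Write $|A_t|=|F'|+r_t$ and $\bar r=\max_tr_t$, so that $\sum_tr_t=r$. By (6.1) and (5.3),
$$p(A)\ge p(Q)+\Big[\bar r+\sum_tp_{k-2}(r_t)\Big].$$
The bracket equals $p(R)$, where $R\subset\mathbb Z^{k-1}$ is obtained by stacking the nested sets $D^{k-2}_{r_t}$. Since $p(R)\ge p_{k-1}(r)$, equality holds throughout. Thus $|\pi A|=|F'|+\bar r$, each $A_t$ is a minimizer, and $R$ is a minimizer.

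By induction, $R$ is a $(k-1)$-tower. So it lies in a product whose factors have at most $\ell_{k-1}+1\le\ell-1$ elements, except possibly one factor with at most $\ell$ elements when $k\ge4$. Consequently $\bar r<\ell^{k-2}$, and some $r_t$ vanishes. Relabel so that $r_1=0$.

By Lemma 6.2, $A_1$ is a product of type $F'$. Let $Z$ be the product of type $Q$ obtained by repeating $\pi A_1$ in all $\ell+1$ hyperplanes, and put $x=|Z\setminus A|$. Then
$$x\le\sum_{t\ge2}\big(|\pi A|-|A_t|\big)=\ell\bar r-r,$$
so $r+x<\ell^{k-1}\le|F'|$.

Counting lines gives $p(A\cup Z)+p(A\cap Z)\le p(A)+p(Z)$. Here $|A\cup Z|=|Q|+r+x$ and $|A\cap Z|=|Q^-|+|F'|-x$. By (5.1),
$$p_{k-1}(r+x)+p_{k-1}(|F'|-x)\le p_{k-1}(r)+p(F').$$
Lemma 6.1 forces $x=0$, that is, $Z\subset A$.

Any point of $A\setminus Z$ lies in a coordinate hyperplane disjoint from $Z$. The corresponding slice has at most $r<|F'|$ points, a contradiction. ∎

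### 6.2 Identification of the critical configurations

From now on $h$ is not resonant. Every $d$-droplet has volume $n_d$ and energy $\Gamma$.

**Lemma 6.4.** *If $\{A^-,A\}$ is an edge of $\mathcal G$ with $|A^-|=n_d-1$ and $|A|=n_d$, then $A$ is a $d$-droplet.*

*Proof.* From $E(A^-)\le\Gamma$ we get $\operatorname{per}(A^-)\le2p_d(n_d)-h$. Perimeters are even and $p_d(n_d)=p_d(u_d)+1$, so $\operatorname{per}(A^-)\le2p_d(u_d)$. By Lemma 5.3 and Proposition 6.3, $A^-$ is a tower whose intersections with lines are arcs.

In the notation of the definition of a tower, the lines in a direction $j\ne i$ show that $I_j$ is an arc. If the lower-dimensional tower is non-empty, some lines in direction $i$ meet $A^-$ in $I_i$ and others in $I_i\cup\{t\}$, so both are arcs. By induction on the level, $A^-$ consists of copies of $Q_d,\dots,Q_2$, each of which, together with all the later ones, lies in a layer of the previous one.

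Lemma 5.3 also gives $E(A)=\Gamma$, so the added site has exactly $d-1$ neighbors in $A^-$. A site outside the bounding box of $A^-$ has at most one. Hence, if $d\ge3$, the added site lies in the occupied layer of $Q_d$, and has $d-2$ neighbors in the rest of the tower. Iterating, it lies in all the occupied layers and is adjacent to $Q_2$. ∎

A droplet that uses a small layer at some level will turn out to be a dead end. The next lemma measures the cost of leaving it sideways.

**Lemma 6.5.** *Fix $k\ge2$. Let $U_k$ be a $k$-dimensional box. For $k<i\le d$, let $U_i$ be the union of an $i$-dimensional box and a copy of $U_{i-1}$ contained in one of its layers. If $C$ is a finite set disjoint from $U_d$, then at least $p_{k-1}(|C|)$ lines meet $C$ and miss $U_d$.*

*Proof.* First let $B=I_1\times\dots\times I_i$ be a box and $C$ a set disjoint from it. Put $x\in C$ in the class $(j,x_j)$, where $j$ is the first index with $x_j\notin I_j$.

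A class $(j,t)$ of size $c$ lies in the hyperplane $\{x_j=t\}$, which misses $B$. It meets at least $p_{i-1}(c)$ lines of that hyperplane. No line is counted twice: a line contained in $\{x_j=t\}$ contains no point of a class $(j',t')$ with $j'>j$. By (5.2), at least $p_{i-1}(|C|)$ lines meet $C$ and miss $B$. This proves the lemma for $U_k$.

For $U_i$ with $i>k$, let $B$ be its bounding box. The set $C\cap B$ lies in the occupied layer. By induction, at least $p_{k-1}(|C\cap B|)$ lines of that hyperplane meet $C\cap B$ and miss $U_i$. By the first part and (5.3), at least $p_{k-1}(|C\setminus B|)$ lines meet $C\setminus B$ and miss $B$. The two families are disjoint, and (5.2) completes the proof. ∎

**Proposition 6.6.** *Every path from $\emptyset$ to $\Lambda$ in $\mathcal G$ visits $\mathcal W$.*

*Proof.* Consider the last step at which the volume increases from $n_d-1$ to $n_d$. By Lemma 6.4, it leads to a droplet $S$. Suppose that $S$ is not critical, so that at some level $k$ it uses a layer that is a copy of $F_k'$. Let $U$ be $S$ with this layer filled completely. Then $U$ has the form considered in Lemma 6.5, and $|U|=n_d-n_{k-1}+|F_k'|$.

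Follow the path from $S$ onwards, and track $a=|A\cap U|$ and $c=|A\setminus U|$. Initially $a=n_d$ and $c=0$, and throughout $a+c\ge n_d$. Stop at the first set $A$ for which
$$c=n_{k-1},\qquad\text{or}\qquad a=n_d\text{ and }c\ge1.$$
Such a set exists because the path ends at $\Lambda$. Up to that time $a$ cannot fall below $n_d$. So, at the stopping time, both $c$ and $b=a-n_d+n_{k-1}$ lie in $[1,|F_k'|]$, and one of them equals $n_{k-1}$.

Since $|A|\le|U|+n_{k-1}\le n_d+|F_d'|$, Lemma 5.3 applies. With Lemma 6.5 it gives
$$\operatorname{per}(A)\ge2p(A)\ge2p_d(a)+2p_{k-1}(c).$$
Now $a=|Q_d|+\dots+|Q_k|+b$. Applying (5.1) at the levels $d,\dots,k$, we obtain
$$E(A)\ge\Gamma-\Gamma_{k-1}+E_{k-1}(b)+E_{k-1}(c).$$
One of the last two terms equals $\Gamma_{k-1}$, and the other is positive by Lemma 5.2. So $E(A)>\Gamma$, a contradiction. ∎

**Lemma 6.7.** *Let $S\in\mathcal W$. Let $b(S)=1$ if the tip is at an end of the one-dimensional layer that contains it, and $b(S)=2$ otherwise. Then $S$ has exactly $1+b(S)$ neighbors in $\mathcal G$. One of them lies in the component of $\emptyset$ in $\{E<\Gamma\}$, and the other $b(S)$ lie in the component of $\Lambda$.*

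*Proof.* The neighbors of $S$ in $\mathcal G$ arise by removing a site with at most $d-1$ neighbors in $S$, or by adding a site with at least $d$. The tip has $d-1$ neighbors in $S$. A site of the copy of $Q_k$ has at least $k$ neighbors in that copy and one at each higher level, so at least $d$ in all. Thus only the tip can be removed. Arguing level by level as in Lemma 6.4, the sites that can be added are the $b(S)$ sites $y$ next to the tip in its layer.

We claim the following. Let $S$ be a critical $k$-droplet, $y$ such a site, and $R$ a $k$-dimensional quasi-cube containing $S\cup\{y\}$. Then $R$ can be built from $\emptyset$, one site at a time, through sets of minimal perimeter that include $S$ without its tip, $S$, and $S\cup\{y\}$.

This is clear for $k=1$. For $k\ge2$, build $Q_k$ through the sets $D_n^k$. Then fill its occupied layer, a copy of $F_k$, using the claim for $k-1$. A quasi-cube strictly contained in $R$ always has a largest layer inside $R$, so we can go on filling such layers through the sets $D_n^{k-1}$. By (5.1), all sets obtained have minimal perimeter.

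Take $k=d$, and let $R$ be a cube of side $2\lambda$. By Lemma 5.2, every set of the chain other than $S$ has $E<\Gamma$. Finally, $E(R)<0$, so $\Psi(R)<\Gamma$ by Lemma 5.4. ∎

### 6.3 Proof of Theorem 4.3

An optimal path from $\mathbf m$ to $\mathbf 1$ projects to a path in $\mathcal G$, which visits some $S\in\mathcal W$ by Proposition 6.6. At that moment the original configuration has energy at most $\Gamma=E(S)$, so it equals $S$ by (5.4). Thus $\mathcal W$ is a gate.

By Lemma 6.7, each $S\in\mathcal W$ is the only configuration of energy $\Gamma$ on some optimal path. So every gate contains $\mathcal W$, and $\mathcal W$ is the unique minimal gate. Typical paths are optimal, so the probabilistic statement follows from Theorem 4.4.

We now compute $\kappa$. By Lemma 6.7, for any admissible $g$ the edges at $S\in\mathcal W$ contribute
$$(1-g(S))^2+b(S)g(S)^2\ge\frac{b(S)}{1+b(S)}$$
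to (5.7), and these edge sets are disjoint for different $S$.

Conversely, let $g=1$ on the component of $\emptyset$ in $\mathcal G\setminus\mathcal W$, let $g(S)=1/(1+b(S))$ on $\mathcal W$, and let $g=0$ elsewhere. By Proposition 6.6 this function is admissible. It attains all the bounds above, and no other edge contributes. Hence
$$\kappa=\sum_{S\in\mathcal W}\frac{b(S)}{1+b(S)}.$$

It remains to count. The bounding box of a critical $k$-droplet is a copy of $Q_k^+$, which has $j_k+1$ sides of length $\ell_k+1$. The occupied layer is one of the $2j_k+2$ end slices orthogonal to these sides. The droplet determines it, as its only slice with fewer than $|F_k'|$ points.

There are $|\Lambda|\binom d{j_d+1}$ copies of $Q_d^+$ in $\Lambda$. For $2\le k\le d-1$, we must place $Q_k^+$ inside a copy of $F_{k+1}$. Call a side of $Q_k^+$ long if it equals $\ell_k+1$ and short if it equals $\ell_k$, and similarly for $F_{k+1}$ with $\ell_{k+1}$. The number of positions in one direction is:

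| | short side of $Q_k^+$ | long side of $Q_k^+$ |
|---|---|---|
| long side of $F_{k+1}$ | $\delta_k+2$ | $\delta_k+1$ |
| short side of $F_{k+1}$ | $\delta_k+1$ | $\delta_k$ |

Summing over the choice of the $j_k+1$ long directions of $Q_k^+$ gives $M_k$ placements.

Finally, the tip lies in a segment of $\ell_2+1$ sites. Its positions have total weight
$$2\cdot\frac12+(\ell_2-1)\cdot\frac23=\frac{2\ell_2+1}3.$$
Multiplying these factors and using $K=|\Lambda|/\kappa$ gives (4.1). ∎
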